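\documentclass[10pt]{article}
\usepackage[top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\te}{\tilde{\varepsilon}}

\begin{document}

\title{Regularized Stokes Immersed Boundary Problems in Two Dimensions:\\ A Short Proof of the Singular Limit and Error Estimates}
\author{Claude}
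\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tong proved that a closed elastic string in a 2-D Stokes flow, coupled to the fluid through a regularized $\delta$-function, follows the un-regularized dynamics as the regularization vanishes, with explicit rates in Sobolev norms. We give a short, self-contained proof of this theorem. The regularization error is computed by freezing the tangent in a single rescaled kernel. The nonlinear term is controlled by the Cauchy--Schwarz inequality, once the difference quotient of the string is viewed as a function on a two-dimensional torus. The argument removes most of the logarithmic losses and applies to strings in $H^{2+\theta}$ for all $\theta\in(0,1)$. It also gives Tong's companion theorem on the frequency-truncated problem.
\end{abstract}

\section{Introduction}

In Peskin's immersed boundary method \cite{Peskin}, an elastic structure and a fluid exchange force and velocity through a smoothed $\delta$-function. The smoothing changes the motion of the structure even before anything is discretized. Tong \cite{Tong} estimated this change for a closed string in a 2-D Stokes flow, and found that its leading part is proportional to one moment of the mollifier. The purpose of this paper is to give a much shorter proof of those estimates.

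\subsection{The un-regularized problem}

Let $\T=\R/2\pi\mathbb{Z}$. A Hookean string with configuration $Y:\T\to\R^2$ exerts the force $\int_\T Y''(s)\delta(x-Y(s))\,ds$ on the fluid. The resulting Stokes velocity along the string is
\begin{equation}\label{eq:U}
U_Y(s)=\int_\T G(Y(s)-Y(s'))\,Y''(s')\,ds',\qquad
G(x)=\frac1{4\pi}\Big(-\ln|x|\,Id+\frac{x\otimes x}{|x|^2}\Big).
\end{equation}
An integration by parts turns this into the equivalent principal value formula used in \cite{LinTong,Tong}. The Stokes immersed boundary problem, or Peskin problem, is
\begin{equation}\label{eq:P}
\partial_tX=U_X,\qquad X(\cdot,0)=X_0 .
\end{equation}
We say that $Y$ is \emph{well-stretched with constant $\lambda>0$} if $|Y(s)-Y(s')|\ge\lambda|s-s'|$ for all $s,s'$, where $|s-s'|$ is the distance on $\T$.

Well-posedness of \eqref{eq:P} was established by Lin and Tong \cite{LinTong} and by Mori, Rodenberg and Spirn \cite{MRS}; see \cite{CS,CN} for later results at critical regularity. Both \cite{LinTong} and \cite{MRS} start from the splitting
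\begin{equation}\label{eq:split}
U_Y=\cL Y+g_Y,\qquad \cL=-\tfrac14(-\Delta)^{1/2},
\end{equation}
which is a small scale decomposition in the sense of \cite{HLS}.

\subsection{The regularized problems}

Throughout the paper, $\phi\in C_0^\infty(\R^2)$ is radially symmetric and $\int\phi=1$. It may change sign. Put
\[
\delta_\e=\e^{-2}\phi(\cdot/\e),\qquad \varphi=\phi*\phi,\qquad \varphi_\e=\e^{-2}\varphi(\cdot/\e),\qquad m_1=\int_{\R^2}|x|\varphi(x)\,dx .
\]
In the regularized model, the force is $f^\e(x)=\int_\T Y''(s)\delta_\e(x-Y(s))\,ds$, the flow is $u^\e=G*f^\e$, and the string moves with $\delta_\e*u^\e$. Its velocity is therefore
\begin{equation}\label{eq:Ue}
U^\e_Y(s)=\int_\T(\varphi_\e*G)(Y(s)-Y(s'))\,Y''(s')\,ds',
\end{equation}
and the \emph{$\e$-regularized problem} is
\begin{equation}\label{eq:Pe}
\partial_tX^\e=U^\e_{X^\e},\qquad X^\e(\cdot,0)=X_0 .
\end{equation}
For $N\in\mathbb Z_+$, let $\cP_N$ be the projection onto the Fourier modes $|k|\le N$, and let $\cQ_N=Id-\cP_N$. The \emph{$(\e,N)$-regularized problem} is
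\begin{equation}\label{eq:PeN}
\partial_tX^{\e,N}=\cP_NU^\e_{X^{\e,N}},\qquad X^{\e,N}(\cdot,0)=\cP_NX_0 .
\end{equation}
Both problems were introduced in \cite{Tong}.

\subsection{Main results}

We write $C_{[0,T]}H^\gamma=C([0,T];H^\gamma(\T))$ and $\te=\e/\lambda$. Weak-* convergence in $C_{[0,T]}H^\gamma$ refers to the weak-* topology of $L^\infty(0,T;H^\gamma)$.

\begin{theorem}[Convergence and error estimates for the $\e$-regularized problem]\label{thm:main}
Let $\theta\in(0,1)$ and $0<\te\le\frac12$. Let $X,X^\e\in C_{[0,T]}H^{2+\theta}$ solve \eqref{eq:P} and \eqref{eq:Pe}. Assume that for all $t\in[0,T]$,
\begin{enumerate}[label=(\roman*)]
\item $\|X(t)\|_{\dot H^{2+\theta}}\le M$ and $\|X^\e(t)\|_{\dot H^{2+\theta}}\le M$;
\item $X(t)$ and $X^\e(t)$ are well-stretched with constant $\lambda/2$.
\end{enumerate}
Then, with $C=C(\theta,\lambda^{-1}M,T,\phi)$,
\begin{equation}\label{eq:main}
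\|X^\e-X\|_{C_{[0,T]}H^\gamma}\le CM\cdot
\begin{cases}
|m_1|\te+\te^{1+\theta}, & \gamma=\frac12,\\
|m_1|\te+\te^{1+\theta}|\ln\te|^{1/2}, & \gamma=1,\\
\te^{\,2+\theta-\gamma}, & \gamma=2,\ 2+\theta.
\end{cases}
\end{equation}
If (i) and (ii) hold for all small $\e$, then as $\e\to0$, $X^\e\to X$ weak-* in $C_{[0,T]}H^{2+\theta}$ and strongly in $C_{[0,T]}H^\gamma$ for every $\gamma<2+\theta$.
\end{theorem}

\begin{remark}
This contains the main theorem of \cite{Tong} (Theorem 1.2 there), which has the same hypotheses together with $\theta\ge\frac14$. The bounds in \cite{Tong} for $\gamma=\frac12,1,2$ are, respectively,
\[
m_1\te+\te^{1+\theta}|\ln\te|^\theta,\qquad
|\ln\te|^{1/2}\big(m_1\te+\te^{1+\theta}|\ln\te|^\theta\big),\qquad
|\ln\te|^{1/2}\te^{\,\theta},
\]
where $m_1$ is to be read as $|m_1|$. The factor $|\ln\te|^\theta$ is removed there when $\int|x|^2\varphi=0$; we need no such condition. Intermediate norms follow by interpolation. Existence and uniqueness of $X^\e$ is a separate statement \cite[Theorem 1.1]{Tong}, which we neither use nor reprove.
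\end{remark}

For the truncated problem, no assumption on the regularized solution is needed.

\begin{theorem}[Convergence and error estimates for the $(\e,N)$-regularized problem]\label{thm:N}
Let $\theta\in[\frac14,1)$. Let $X_0\in H^{2+\theta}$ be well-stretched with constant $\lambda$, and put $M_0=\|X_0\|_{\dot H^{2+\theta}}$.
\begin{enumerate}
\item For all $\e$ and $N$, \eqref{eq:PeN} has a unique global solution, and it is smooth.
\item Let $X\in C_{[0,T]}H^{2+\theta}$ solve \eqref{eq:P}. Assume that for $t\in[0,T]$, $\|X(t)\|_{\dot H^{2+\theta}}\le C_*M_0$ and $X(t)$ is well-stretched with constant $\lambda/2$. Then there are $c_*,N_*>0$, depending on $\theta,\lambda,X_0,C_*,T,\phi$, such that the following holds for $N_*\le N\le c_*\te^{-1}$ and $t\in[0,T]$.

The string $X^{\e,N}(t)$ is well-stretched with constant $\lambda/4$, and $\|X^{\e,N}(t)\|_{\dot H^{2+\theta}}\le2C_*M_0$. For $\beta\in[\frac14,\frac12)$ with $\beta\le\theta$, set $\eta=\te^{1+\theta}+N^{-\frac32-\theta-\beta}$. Then
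\begin{equation}\label{eq:mainN}
\|(X^{\e,N}-X)(t)\|_{H^\gamma}\le CM_0\big(e^{-tN/4}N^{\gamma-2-\theta}+N^{\gamma-3}+\eta_\gamma\big)
\end{equation}
for $\gamma\in\{\frac12,1,2,2+\theta\}$, where $C=C(\beta,\theta,\lambda^{-1}M_0,C_*,T,\phi)$ and
\[
\eta_{1/2}=|m_1|\te+\eta,\quad \eta_1=|m_1|\te+(\ln N)^{1/2}\eta,\quad \eta_2=\te N^{1-\theta},\quad \eta_{2+\theta}=\te N .
\]
As $(\e,N)\to(0,\infty)$ with $\te N\le c_*$, $X^{\e,N}$ converges to $X$ in the two senses of Theorem \ref{thm:main}.
\end{enumerate}
\end{theorem}

\begin{remark}
We may take $c_*\le1$, so that $\eta_2\le\te^{\,\theta}$ and $\eta_{2+\theta}\le(\te N)^\theta$. The bounds also improve as $\beta$ increases. Hence Theorem \ref{thm:N} contains \cite[Theorem 1.3]{Tong}.
\end{remark}

\subsection{Scheme of the proofs and organization of the paper}

As in \cite{Tong}, we use \eqref{eq:split} to write the equation for $E=X^\e-X$ as
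\begin{equation}\label{eq:E}
\partial_tE=\cL E+(g_{X^\e}-g_X)+(U^\e_{X^\e}-U_{X^\e}),\qquad E(0)=0 .
\end{equation}
The work lies in the last two terms. In \cite{Tong}, the last one is represented through oscillatory integrals, split into many pieces, and estimated separately in $L^2$ and $H^1$. The term $g_Y$ is estimated from explicit formulas for it and its derivatives. We know of no other proof. Three observations replace these computations.

First, $\varphi_\e*G-G=K(\cdot/\e)$ for a fixed kernel $K$ that decays like $|x|^{-2}$. Replacing the string by its tangent line shows at once that the last term of \eqref{eq:E} is $O(|m_1|\e)$ in $H^\theta$ plus $O(\e^{1+\theta})$ in $L^2$. Local expansions of this kind are familiar for regularized layer potentials with smooth data; see Beale and Lai \cite{BL} and, recently, Zhou \cite{Zhou}. The leading term was identified in \cite{Tong}, and our evaluation of it is a version of the straight-segment model in \cite[Section 5.1]{Tong}.

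Second, $g_Y$ is obtained by applying to $Y''$ the kernel $G(L_Y)$, where $L_Y(s,s')$ is a difference quotient of $Y$. This way of removing a logarithmic singularity is classical for boundary integral equations \cite{Kress}. As a function of two variables, $L_Y$ has only half a derivative less than $Y$; at the level of $L^2$ this is Douglas's formula for the $\dot H^{1/2}$-norm \cite{Douglas}. Thus $L_Y$ lies in the algebra $H^{3/2}$, and the Lipschitz estimate for $g_Y$ becomes a Hilbert--Schmidt bound.

Third, \eqref{eq:E} can be read as a linear equation for $E$, so the two parts of the regularization error can be propagated separately. All norms in \eqref{eq:main} then come from one frequency-by-frequency bound, and no $H^1$-estimate of $U^\e_Y-U_Y$ is needed.

Section \ref{sec:static} treats the regularization error, Section \ref{sec:dyn} proves the two theorems, and Section \ref{sec:disc} contains some comments. The auxiliary lemmas are proved in Appendices \ref{app:K}--\ref{app:g}. No estimate from \cite{Tong} or from the well-posedness theory of \eqref{eq:P} is used.

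\section{The Static Error Estimate}\label{sec:static}

\subsection{Normalization and standard facts}

For real $c\ne0$,
\begin{equation}\label{eq:hom}
G(cx)=G(x)-\frac{\ln|c|}{4\pi}\,Id .
\end{equation}
Since $\int_\T Y''=0$, it follows that $U_{Y/\lambda}=U_Y/\lambda$ and $U^{\e/\lambda}_{Y/\lambda}=U^\e_Y/\lambda$. Moreover, the hypotheses of the theorems force $\lambda\le CM$ and $\lambda\le CM_0$, respectively. It therefore suffices to treat $\lambda=1$, $\te=\e$, and to absorb $M$ and $M_0$ into the constants. Set
\[
\cO=\big\{Y\in H^{2+\theta}(\T):\ \|Y\|_{\dot H^{2+\theta}}\le M,\ Y\text{ is well-stretched with constant }\tfrac14\big\}.
\]
From now on $C$ may depend on $\theta,M,T,\phi$, and on $\beta$ where it appears. It never depends on $\e$ or $N$.

Besides the Sobolev embedding and trace theorems, we use two textbook facts \cite[Section 2.8]{BCD}. On a $d$-dimensional torus, with $\sigma>d/2$:
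\begin{enumerate}[label=(S\arabic*)]
\item $\|uv\|_{H^r}\le C\|u\|_{H^\sigma}\|v\|_{H^r}$ for $0\le r\le\sigma$.
\item For $\Phi\in C_0^\infty$, the map $u\mapsto\Phi(u)$ is continuous on $H^\sigma$ and bounded on bounded sets.
\end{enumerate}

\subsection{Statement and proof}

Let $K=\varphi*G-G$. By \eqref{eq:hom}, $K$ is even and $\varphi_\e*G-G=K(\cdot/\e)$. The next lemma is proved in Appendix \ref{app:K}.

\begin{lemma}\label{lem:K}
Let $\omega(r)=\min\{r^{-1/2},r^{-2}\}$. For all $x,v\in\R^2\setminus\{0\}$,
\[
|K(x)|+|x||\nabla K(x)|\le C\omega(|x|),\qquad
\int_\R K(rv)\,dr=-\frac{m_1}{\pi}\,\frac{v\otimes v}{|v|^3}.
\]
\end{lemma}

\begin{proposition}[Static error estimate]\label{prop:static}
For $Y\in\cO$ and $\e>0$,
\[
U^\e_Y-U_Y=m_1\e\,h_Y+\rho_Y,\qquad h_Y=-\frac{Y'\cdot Y''}{\pi|Y'|^3}\,Y',
\]
where $\|h_Y\|_{H^\theta}\le C$ and $\|\rho_Y\|_{L^2}\le C\e^{1+\theta}$.
\end{proposition}

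\begin{proof}
Since $|Y'|\ge\frac14$, the matrix $Y'\otimes Y'/|Y'|^3$ is bounded in $H^1(\T)$. The bound for $h_Y$ follows from (S1).

Put $\xi=(Y(s+\tau)-Y(s))/\e$ and $\zeta=\tau Y'(s)/\e$. By \eqref{eq:U}, \eqref{eq:Ue} and Lemma \ref{lem:K},
\[
(U^\e_Y-U_Y)(s)=\int_{|\tau|\le\pi}K(\xi)Y''(s+\tau)\,d\tau,\qquad
m_1\e\,h_Y(s)=\int_\R K(\zeta)Y''(s)\,d\tau .
\]
Hence
\begin{equation}\label{eq:rho}
\begin{split}
\rho_Y(s)={}&\int_{|\tau|\le\pi}K(\xi)\,[Y''(s+\tau)-Y''(s)]\,d\tau\\
&+\int_{|\tau|\le\pi}[K(\xi)-K(\zeta)]\,Y''(s)\,d\tau-\int_{|\tau|>\pi}K(\zeta)\,Y''(s)\,d\tau .
\end{split}
\end{equation}
We claim that each of the three integrands has $L^2_s$-norm at most $C|\tau|^\theta\omega(|\tau|/\e)$.

We have $|\zeta|\ge|\tau|/(4\e)$ for all $\tau$, and $|\xi|\ge|\tau|/(4\e)$ for $|\tau|\le\pi$. By Lemma \ref{lem:K}, the claim follows for the third integrand. It also follows for the first, because $\|Y''(\cdot+\tau)-Y''\|_{L^2}\le C|\tau|^\theta$.

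For the second, $Y'\in H^{1+\theta}\subset C^\theta$ gives $|\xi-\zeta|\le C|\tau|^{1+\theta}/\e$. Join $\xi$ to $\zeta$ by a segment, and replace any part of it inside the disc $\{|x|<|\tau|/(4\e)\}$ by the shorter boundary arc. This path has length at most $\frac\pi2|\xi-\zeta|$, and along it $|\nabla K|\le C(\e/|\tau|)\,\omega(|\tau|/\e)$. Thus $|K(\xi)-K(\zeta)|\le C|\tau|^\theta\omega(|\tau|/\e)$, and the claim is proved.

By Minkowski's inequality,
\[
\|\rho_Y\|_{L^2}\le C\int_\R|\tau|^\theta\omega(|\tau|/\e)\,d\tau=C\e^{1+\theta}\int_\R|r|^\theta\omega(|r|)\,dr ,
\]
and the last integral is finite because $\theta<1$.
\end{proof}

\section{The Singular Limit and the Dynamic Estimates}\label{sec:dyn}

\subsection{Proof of Theorem \ref{thm:main}}

We need one lemma on the nonlinear term and one on linear equations. They are proved in Appendices \ref{app:g} and \ref{app:L}, respectively.

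\begin{lemma}\label{lem:A}
For $Y_1,Y_2\in\cO$ there is a linear operator $A=A_{Y_1,Y_2}$ such that $g_{Y_1}-g_{Y_2}=A(Y_1-Y_2)$ and
\begin{equation}\label{eq:A}
\|AZ\|_{H^r}\le C\|Z\|_{H^{r+1/2}},\qquad r\in\{0,\theta\}.
\end{equation}
In these operator norms, $A$ depends continuously on $Y_1,Y_2\in H^{2+\theta}$.
\end{lemma}

\begin{lemma}\label{lem:lin}
Let $0<T'\le T$, and let $A(t)$, $t\in[0,T']$, be a continuous family of operators satisfying \eqref{eq:A}. Suppose $E\in C_{[0,T']}H^{1/2}$ solves
\[
\partial_tE=\cL E+AE+f_\theta+f_0,\qquad E(0)=0,
\]
where $\|f_\theta\|_{C_{[0,T']}H^\theta}\le a$ and $\|f_0\|_{C_{[0,T']}L^2}\le b$. Then for all $N\ge2$, with $C$ independent of $T'$,
\[
\|\cP_NE\|_{C_{[0,T']}H^\gamma}\le C\cdot
\begin{cases}
a+b,&\gamma=\frac12,\\
a+(\ln N)^{1/2}\,b,&\gamma=1,\\
N^{\gamma-1-\theta}a+N^{\gamma-1}b,&\gamma=2,\ 2+\theta.
\end{cases}
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
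Both $X(t)$ and $X^\e(t)$ belong to $\cO$. By Proposition \ref{prop:static} and Lemma \ref{lem:A}, equation \eqref{eq:E} reads
\[
\partial_tE=\cL E+A_{X^\e,X}E+m_1\e\,h_{X^\e}+\rho_{X^\e},\qquad E(0)=0 .
\]
Apply Lemma \ref{lem:lin} with $a=C|m_1|\e$, $b=C\e^{1+\theta}$ and $N=\lceil\e^{-1}\rceil$. It bounds $\cP_NE$ by the right-hand side of \eqref{eq:main}. For the remaining modes, (i) gives
\[
\|\cQ_NE(t)\|_{H^\gamma}\le CN^{\gamma-2-\theta}\le C\e^{2+\theta-\gamma},
\]
which is also within that bound. This proves \eqref{eq:main}.

In particular, $E$ is bounded in $C_{[0,T]}H^{2+\theta}$ and tends to $0$ in $C_{[0,T]}H^{1/2}$. Strong convergence for $\gamma<2+\theta$ follows by interpolation. Weak-* convergence follows from the density of smooth test functions.
\end{proof}

\subsection{Proof of Theorem \ref{thm:N}}

The truncation calls for two further bounds, proved in Appendix \ref{app:g}. They play no role in Theorem \ref{thm:main}.

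\begin{lemma}\label{lem:extra}
Let $\theta$ and $\beta$ be as in Theorem \ref{thm:N}. For $Y,Y_1,Y_2\in\cO$,
\[
\|g_Y\|_{H^2}\le C,\qquad \|A_{Y_1,Y_2}Z\|_{L^2}\le C\|Z\|_{H^{1/2-\beta}} .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:N}]
\begin{step}[Global existence]
Problem \eqref{eq:PeN} is an ODE with a smooth vector field on the finite-dimensional range of $\cP_N$. For a solution $Y$, the force $f^\e$ is smooth, compactly supported and of mean zero. Hence
\[
\frac12\frac{d}{dt}\|Y'\|_{L^2}^2=-\int_\T Y''\cdot U^\e_Y\,ds=-\int_{\R^2}f^\e\cdot u^\e\,dx=-\|\nabla u^\e\|_{L^2}^2\le0 .
\]
So the nonconstant modes stay bounded. The vector field does not depend on the constant mode, and the solution is global.
\end{step}

\begin{step}[High frequencies of $X$]
Take $M=2C_*M_0$ in the definition of $\cO$. By Duhamel's formula, $X(t)=e^{t\cL}X_0+\cS g_X(t)$, with $\cS$ as in Appendix \ref{app:L}. Lemma \ref{lem:extra} and \eqref{eq:block} bound the $j$-th dyadic block of $\cS g_X$ in $L^2$ by $C2^{-3j}$. Summing over $2^j>N$, we get for $\gamma\le2+\theta$
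\begin{equation}\label{eq:QX}
\|\cQ_NX(t)\|_{H^\gamma}\le Ce^{-tN/4}N^{\gamma-2-\theta}\|\cQ_NX_0\|_{H^{2+\theta}}+CN^{\gamma-3}.
\end{equation}
\end{step}

\begin{step}[Error estimates while $X^{\e,N}\in\cO$]
Suppose $2\le N\le\e^{-1}$ and $X^{\e,N}(t)\in\cO$ on $[0,T']$, where $T'\le T$. Put $E=X^{\e,N}-\cP_NX$ and $A=A_{X^{\e,N},X}$. Since $X^{\e,N}-X=E-\cQ_NX$,
\[
\partial_tE=\cL E+\cP_NAE+m_1\e\,\cP_Nh_{X^{\e,N}}+\cP_N\big(\rho_{X^{\e,N}}-A\cQ_NX\big),\qquad E(0)=0 .
\]
By Lemma \ref{lem:extra},
\[
\|A\cQ_NX\|_{L^2}\le C\|\cQ_NX\|_{H^{1/2-\beta}}\le CN^{-\frac32-\theta-\beta}.
\]
So Lemma \ref{lem:lin} applies to $E=\cP_NE$, with the operator $\cP_NA$, $a=C|m_1|\e$ and $b=C\eta$. For $\gamma=\frac12,1$ it gives $\|E\|_{H^\gamma}\le C\eta_\gamma$. For $\gamma=2,2+\theta$ it gives $\|E\|_{H^\gamma}\le C(\eta_\gamma+N^{\gamma-3})$, because $\e N\le1$ and $\theta+\beta\ge\frac12$. Together with \eqref{eq:QX}, this proves \eqref{eq:mainN} on $[0,T']$. Taking $\beta=\frac14$, we also obtain
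\begin{equation}\label{eq:boot}
\|X^{\e,N}-X\|_{C_{[0,T']}H^{2+\theta}}\le C\big(\|\cQ_NX_0\|_{H^{2+\theta}}+N^{\theta-1}+\e N\big).
\end{equation}
\end{step}

\begin{step}[Continuation]
By the assumptions on $X$ and Sobolev embedding, there is $d>0$, depending only on $\theta$ and $M$, such that $\cO$ contains the closed $H^{2+\theta}$-ball of radius $2d$ about every $X(t)$. Choose $N_*\ge2$ and $c_*\le1$ so that, for $N_*\le N\le c_*\e^{-1}$, both $\|\cQ_NX_0\|_{H^{2+\theta}}$ and the right-hand side of \eqref{eq:boot} are at most $d$.

The continuous function $\|(X^{\e,N}-X)(t)\|_{H^{2+\theta}}$ is then at most $d$ at $t=0$. By \eqref{eq:boot}, it cannot reach $2d$ at a first time $T'\le T$. Hence $X^{\e,N}(t)\in\cO$ and \eqref{eq:mainN} holds on all of $[0,T]$. Convergence follows as in Theorem \ref{thm:main}.\qedhere
\end{step}
\end{proof}

\section{Discussion}\label{sec:disc}

The proof of Proposition \ref{prop:static} does not use the Hookean law. It remains valid if the force density $Y''$ is replaced by any $F\in H^\theta(\T)$, with bounds proportional to $\|F\|_{H^\theta}$. The leading error is then $-m_1\e\,(Y'\cdot F)Y'/(\pi|Y'|^3)$. As observed in \cite{Tong}, it is tangential and vanishes when $m_1=0$.

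Hypotheses (i) and (ii) of Theorem \ref{thm:main} are those of \cite{Tong}, where it is asked whether they can be dropped for $X^\e$. We do not settle this question. Our argument, too, controls the frequencies above $\te^{-1}$ only through (i).

\appendix

\section{Properties of the Kernel $K$}\label{app:K}

\begin{proof}[Proof of Lemma \ref{lem:K}]
Let $\varphi$ be supported in $\{|y|\le R\}$. On $\{|x|\le2R\}$, the function $\varphi*G$ is smooth and $|G|+|x||\nabla G|\le C|x|^{-1/2}$. For $|x|>2R$, use $\int\varphi=1$ and $\int y\varphi=0$ to write
\[
K(x)=\int_{\R^2}\varphi(y)\,[G(x-y)-G(x)+y\cdot\nabla G(x)]\,dy .
\]
Since $|\nabla^kG(x)|\le C|x|^{-k}$ for $k=1,2,3$, Taylor's theorem gives $|K|\le C|x|^{-2}$ and $|\nabla K|\le C|x|^{-3}$ there. This proves the pointwise bound.

For the line integral, rotation and rescaling of $r$ reduce us to $v=e_1$. We have
\[
4\pi\,[G(r,z)-G(r,0)]=-\frac12\ln\Big(1+\frac{z^2}{r^2}\Big)Id+\frac1{r^2+z^2}\begin{pmatrix}-z^2&rz\\ rz&z^2\end{pmatrix}.
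\]
Integrate over $|r|\le\ell$. The off-diagonal entries contribute nothing. The functions $\frac12\ln(1+z^2/r^2)$ and $z^2/(r^2+z^2)$ both have integral $\pi|z|$ over $\R$. So the integral tends to $-2\pi|z|\,e_1\otimes e_1$ as $\ell\to\infty$.

For bounded $z$, a bounded shift of $r$ changes $\int_{-\ell}^\ell G(r,z)\,dr$ by $O(1/\ell)$, since $G=G(\ell,0)+O(1/\ell)$ near both ends of the interval. Therefore, uniformly for $|y|\le R$,
\[
\lim_{\ell\to\infty}\int_{-\ell}^\ell[G(re_1-y)-G(re_1)]\,dr=-\frac{|y_2|}{2}\,e_1\otimes e_1 .
\]
Integrate against $\varphi(y)$, and note that $\int|y_2|\varphi(y)\,dy=2m_1/\pi$ by radial symmetry.
\end{proof}

\section{Linear Estimates Involving $\cL$}\label{app:L}

Write $\cS f(t)=\int_0^te^{(t-t')\cL}f(t')\,dt'$. Let $\Delta_0$ be the projection onto constants. For $j\ge1$, let $\Delta_j$ be the projection onto the modes $2^{j-1}\le|k|<2^j$. The symbol of $e^{t\cL}$ is $e^{-t|k|/4}$. Hence, for $0<t\le T$,
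\begin{align}
\|e^{t\cL}Z\|_{H^{r+1/2}}&\le Ct^{-1/2}\|Z\|_{H^r},\label{eq:smooth}\\
\|\Delta_j\cS f(t)\|_{L^2}&\le C2^{-j}\sup_{t'\le t}\|\Delta_jf(t')\|_{L^2}.\label{eq:block}
\end{align}

\begin{proof}[Proof of Lemma \ref{lem:lin}]
Put $f=AE+f_\theta+f_0\in C_{[0,T']}L^2$. Then $E=\cS f$, so that
\[
(Id-A\cS)f=f_\theta+f_0 .
\]
For $r\in\{0,\theta\}$, give $C_{[0,T']}H^r$ the equivalent norm $\sup_te^{-\kappa t}\|\cdot\|_{H^r}$. By \eqref{eq:A} and \eqref{eq:smooth}, the operator $A\cS$ has norm at most $C\int_0^\infty t^{-1/2}e^{-\kappa t}\,dt$ on both spaces. Fix $\kappa$ so that this is at most $\frac12$. Then $f=\tilde f_\theta+\tilde f_0$, where $\tilde f_r=\sum_{n\ge0}(A\cS)^nf_r$, and
\[
\|\tilde f_\theta\|_{C_{[0,T']}H^\theta}\le2e^{\kappa T}a,\qquad \|\tilde f_0\|_{C_{[0,T']}L^2}\le2e^{\kappa T}b .
\]
Now \eqref{eq:block} gives $\|\Delta_jE(t)\|_{L^2}\le C2^{-j}(2^{-j\theta}a+b)$. Consequently
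\[
\|\cP_NE(t)\|_{H^\gamma}^2\le C\sum_{1\le2^j\le2N}\big(4^{j(\gamma-1-\theta)}a^2+4^{j(\gamma-1)}b^2\big).
\]
Summing these geometric series proves the lemma. The logarithm comes from the second series when $\gamma=1$.
\end{proof}

\section{Estimates Involving $g_Y$}\label{app:g}

For $Z=\sum_kZ_ke^{iks}$, define
\[
L_Z(s,s')=\frac{Z(s')-Z(s)}{2\sin\frac{s'-s}{2}} .
\]
This function changes sign when $s$ or $s'$ increases by $2\pi$, so we regard it as a function on $\D=(\R/4\pi\mathbb Z)^2$. The formula for a finite geometric sum gives
\begin{equation}\label{eq:Lfourier}
L_Z=i\sum_{k\ne0}\operatorname{sgn}(k)\,Z_k\sum_{(p,q)\in I_k}e^{i(ps+qs')},\qquad
I_k=\{(p,q)\in(\mathbb Z+\tfrac12)^2:\ p+q=k,\ pq>0\}.
\end{equation}
The sets $I_k$ are disjoint. Each $I_k$ has $|k|$ elements, all with $|p|+|q|=|k|$. By Parseval's identity,
\begin{equation}\label{eq:L}
\|L_Z\|_{H^r(\D)}\le C\|Z\|_{\dot H^{r+1/2}(\T)},\qquad r\ge0 .
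\end{equation}

For $Y\in\cO$ we have $\frac14\le|L_Y|\le C$. Fix an even matrix-valued $\Phi\in C_0^\infty(\R^2)$ that equals $G$ on this annulus. By \eqref{eq:hom},
\[
G(Y(s)-Y(s'))=-\frac1{4\pi}\ln\Big|2\sin\frac{s'-s}2\Big|\,Id+\Phi(L_Y(s,s')).
\]
Since $-\ln|2\sin\frac\tau2|=\sum_{k\ge1}k^{-1}\cos k\tau$, the first term contributes exactly $\cL Y$ to \eqref{eq:U}. Therefore
\begin{equation}\label{eq:g}
g_Y(s)=\int_\T\Phi(L_Y(s,s'))\,Y''(s')\,ds' .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:A}]
Let $B=\int_0^1D\Phi(L_{Y_2}+\nu L_{Y_1-Y_2})\,d\nu$, so that $\Phi(L_{Y_1})-\Phi(L_{Y_2})=B[L_{Y_1-Y_2}]$. Define
\begin{equation}\label{eq:Adef}
AZ(s)=\int_\T\Phi(L_{Y_1})\,Z''(s')\,ds'+\int_\T B[L_Z]\,Y_2''(s')\,ds' .
\end{equation}
Because $\Phi$ is even, both kernels are functions on $\T^2$. By \eqref{eq:g}, $g_{Y_1}-g_{Y_2}=A(Y_1-Y_2)$. By \eqref{eq:L} and (S2), $\Phi(L_{Y_1})$ and $B$ are bounded in $H^{3/2+\theta}(\D)$ and depend continuously on $Y_1,Y_2$.

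For a kernel $\Gamma$ on $\T^2$ and $r,r'\ge0$,
\begin{equation}\label{eq:HS}
\Big\|\int_\T\Gamma(\cdot,s')f(s')\,ds'\Big\|_{H^r}\le C\|\Gamma\|_{H^{r+r'}(\T^2)}\|f\|_{H^{-r'}} .
\end{equation}
Indeed, the $p$-th Fourier coefficient of the integral is $2\pi\sum_q\Gamma_{p,q}f_{-q}$. Apply the Cauchy--Schwarz inequality in $q$, and use $(1+|p|)^r(1+|q|)^{r'}\le(1+|p|+|q|)^{r+r'}$.

Use \eqref{eq:HS} with $r'=\frac32-r$ for the first term of \eqref{eq:Adef}, and with $r'=0$ for the second. With (S1) and \eqref{eq:L}, this gives
\[
\|AZ\|_{H^r}\le C\|\Phi(L_{Y_1})\|_{H^{3/2}}\|Z''\|_{H^{r-3/2}}+C\|B\|_{H^{3/2}}\|L_Z\|_{H^r}\|Y_2''\|_{L^2}\le C\|Z\|_{H^{r+1/2}} .
\]
The same inequality, applied to differences, gives the continuity of $A$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:extra}]
We now use the extra regularity $Y''\in H^\beta$. Since $\beta<\frac12$, \eqref{eq:Lfourier} gives, for $n\in\{0,2\}$,
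\[
\|\partial_s^nL_Z\|_{L^2_sH^{-\beta}_{s'}}^2\le C\sum_k|Z_k|^2\sum_{(p,q)\in I_k}|p|^{2n}|q|^{-2\beta}\le C\|Z\|_{\dot H^{n+1/2-\beta}}^2 .
\]
Let $W$ be $B$ or $D\Phi(L_Y)$. It is bounded in $H^{3/2}(\D)$, so by the trace theorem $W(s,\cdot)$ is bounded in $H^1$ uniformly in $s$. By (S1), the products of the components of $W(s,\cdot)$ and $Y''$ are uniformly bounded in $H^\beta$. Duality in $s'$ therefore yields
\begin{equation}\label{eq:dual}
\Big\|\int_\T W[\partial_s^nL_Z]\,Y''(s')\,ds'\Big\|_{L^2}\le C\|Z\|_{\dot H^{n+1/2-\beta}} .
\end{equation}

The second term of \eqref{eq:Adef} is bounded by \eqref{eq:dual} with $n=0$ and $Y=Y_2$. The first is bounded by \eqref{eq:HS} with $r=0$ and $r'=\frac32+\beta$. This proves the estimate for $A$.

For smooth $Y$, differentiating \eqref{eq:g} twice gives
\[
g_Y''=\int_\T D\Phi(L_Y)[\partial_s^2L_Y]\,Y''(s')\,ds'+\int_\T D^2\Phi(L_Y)[\partial_sL_Y,\partial_sL_Y]\,Y''(s')\,ds' .
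\]
By \eqref{eq:dual} with $n=2$ and $\beta=\frac14$, the first term has $L^2$-norm at most $C\|Y\|_{\dot H^{9/4}}\le C$. The second has $L^2$-norm at most $C\|\partial_sL_Y\|_{L^4}^2\|Y''\|_{L^2}\le C$, by \eqref{eq:L} and $H^{1/2}(\D)\subset L^4(\D)$. Also, $|g_Y|\le C$.

These bounds on the right-hand side of \eqref{eq:g} use only $\|Y\|_{\dot H^{2+\theta}}\le M$. For general $Y\in\cO$, apply them to $\cP_NY$ and let $N\to\infty$.
\end{proof}

\end{document}
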